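# The largest power of a heat engine at given efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a heat engine approach the Carnot efficiency while its power per constituent stays finite? Critical and collectively coupled working substances have been predicted to do so. We settle the question for baths of free bosons or fermions, starting from the exact Hamiltorian dynamics. The working substance, the driving and the coupling strength are arbitrary. We bound the power at each efficiency in terms of the two temperatures and the number of bath fields that the engine touches, and we construct an engine that approaches the bound. With a bounded number of fields per constituent, the ratio of power to efficiency deficit grows at most linearly with size, even if only one bath is free. Some hypothesis on the baths is needed: between two baths at a first-order transition, a three-level engine runs at Carnot efficiency with finite power.

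## Introduction

An engine that delivers a power $\mathcal P$ between temperatures $T_h>T_c$ has an efficiency $\eta$ that falls short of $\eta^{\rm C}=1-T_c/T_h$ by some amount $\Delta\eta$. Campisi and Fazio [1] proposed to measure this compromise by the performance rate $\dot\Pi=\mathcal P/\Delta\eta$. For $N$ independent engines it grows as $N$, and any faster growth would allow $\Delta\eta\to0$ at fixed $\mathcal P/N$. They argued that an Otto engine at a second-order transition in $d$ dimensions has

$$\dot\Pi\sim N^{1+(\alpha-z\nu)/(d\nu)},\tag{1}$$

where $\alpha,\nu,z$ are the usual critical exponents. They found no fundamental obstacle to $\alpha>z\nu$.

Later work found further routes to superlinear scaling [2,3]. Collective coupling to the baths gives $\dot\Pi\sim N^2$ [4] or even exponential growth [5], and a superconducting implementation has been proposed [6]. These predictions rest on an assumed relaxation law or on a master equation.

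The known upper bounds do not decide whether such growth can persist in the exact dynamics. The trade-offs for Markovian engines [4,7] and for classical engines with memory [8] contain a prefactor that grows with the coupling. The Hamiltonian bound of Ref. [9] gives $\Delta\eta\gtrsim\mathcal P\,t^{1-D}$ for a run of duration $t$ with $D$-dimensional baths, and so becomes empty in steady operation if $D>1$. Whitney's bound [10] and its extension to other statistics [11] concern static scatterers of independent particles.

Here we solve the problem for baths of free bosons or fermions, the standard model of a thermal environment. Suppose that the engine touches each bath through $M$ fields, or *channels*. We show that its steady power obeys

$$\mathcal P\le\frac{\pi M(k_BT_h)^2}{3\hbar}\,\frac{(2-\eta^{\rm C})\,\eta\,\Delta\eta}{(2-\eta)^2}\tag{2}$$

for $\eta\ge 2\eta^{\rm C}/(4-\eta^{\rm C})$, and that lowering the efficiency further gains no power. Hence

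$$\dot\Pi\le\frac{\pi M(k_BT_h)^2}{3\hbar}\,\frac{\eta^{\rm C}}{2-\eta^{\rm C}}.\tag{3}$$

Both bounds are sharp. They hold for any interactions in the working substance, any driving, any spectral density and any coupling strength.

The size $N$ does not appear in Eq. (3). If each constituent touches a bounded number of channels, then $\dot\Pi=O(N)$, and Eq. (1) can be realised only if

$$\alpha-z\nu\le0.\tag{4}$$

If the constituents share a fixed number of channels, $\dot\Pi$ is bounded.

The mechanism lies in the bath. In a time $t$, one channel reaches about $t\,d\omega/2\pi$ modes in each frequency interval $d\omega$, and a stronger coupling increases this number only logarithmically. The engine therefore works against a body of finite heat capacity, however large the bath is.

## Results

### N-body engine at arbitrary coupling

We set $\hbar=k_B=1$. A *free bath* has the Hamiltonian $H_B=\sum_k\omega_ka_k^\dagger a_k$. The modes are bosonic with $\omega_k>0$, or fermionic with $\omega_k\neq0$. Energies are measured from the chemical potential, which is removed by passing to a rotating frame. The number of modes is finite but arbitrary, and no bound below depends on it.

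Write the total Hamiltonian as $H_B+V(t)$, where $V$ contains the engine, the other bath and all couplings. The contact has $M$ channels if $V$ depends on this bath only through $M$ fixed fields $B_\mu=\sum_k\bar g_{k\mu}a_k$ and their adjoints. The dependence may be nonlinear. Modes orthogonal to all the vectors $g_\mu$ commute with $V$, so

$$[a_k,V(t)]=\sum_{\mu=1}^Mg_{k\mu}L_\mu(t)\tag{5}$$

for some operators $L_\mu$. For example, $\sum_\mu A_\mu(B_\mu+B_\mu^\dagger)$ has $L_\mu=A_\mu$, where the $A_\mu$ are arbitrary $N$-body observables. An engine attached to $M$ coordinates of a harmonic crystal, or to $M$ orbitals of a Fermi gas, has $M$ channels in any dimension.

At time zero the engine and the baths are uncorrelated, and the baths are in Gibbs states. As usual, states and Hamiltonians commute with fermion parity, and the Heisenberg equations are assumed to hold with finite second moments. The coupling strength will enter only through the logarithm of

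$$R=\sum_\mu\Big(\sum_k|\omega_k||g_{k\mu}|^2\Big)^{1/2}\int_0^t\!ds\,\langle L_\mu^\dagger L_\mu+L_\mu L_\mu^\dagger\rangle_s^{1/2}.$$

Let $Q$ and $\Delta S$ be the energy and von Neumann entropy gained up to time $t$ by a free bath of temperature $T$. Our central result strengthens the Clausius inequality $Q\ge T\Delta S$.

**Theorem.** Let $0<\epsilon\le1/4$ and $0<\zeta\le1$. Let $q\ge1$ be an integer with $e^q\ge3R/(\zeta\sqrt T)$, and put

$$t^*=(1+\epsilon)^8\Big(t+\frac{19q}{\epsilon^3T}\Big).$$

Then, for every $T'>0$,

$$Q\ge T'\Delta S-\frac{\pi}{12}Mt^*(T'-T)^2-\zeta|T'-T|.\tag{6}$$

For $\Delta S\ge\zeta$, the best choice of $T'$ gives

$$Q\ge T\Delta S+\frac{3(\Delta S-\zeta)^2}{\pi Mt^*}.\tag{7}$$

If $R$ grows more slowly than exponentially in $t$, we may take $q=o(t)$ and $\epsilon=(q/Tt)^{1/4}$. Then $t^*/t\to1$, however strong the coupling is.

### Proof of the theorem

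For fermions we first exchange $a_k$ and $a_k^\dagger$ wherever $\omega_k<0$. All frequencies are then positive. Each $g_\mu$ splits into two vectors, multiplying $L_\mu$ and $-L_\mu^\dagger$ in Eq. (5). We thus have $M'$ vectors, with $M'=M$ for bosons and $M'=2M$ for fermions. Write $\hat\omega=\mathrm{diag}(\omega_k)$. The Cauchy–Schwarz inequality gives, in both cases,

$$\sum_{\mu=1}^{M'}\|\hat\omega^{1/2}g_\mu\|\int_0^t\!ds\,\langle L_\mu^\dagger L_\mu\rangle_s^{1/2}\le R.\tag{8}$$

**Step 1: counting signals.** Let $I$ be an interval of length $|I|$. We construct a space of functions $\mathcal E_I$, with

$$\dim\mathcal E_I\le(1+\epsilon)\frac{|I|t}{2\pi}+\frac{3q}{\epsilon},\tag{9}$$

that approximates every $e^{i\omega s}$, $0\le s\le t$, to within $e^{-q}$ uniformly on $I$. The tool is the sampling series of Helms and Thomas [12].

Centre $I$ at the origin, and put $\Omega=(1+\epsilon)|I|$ and $\delta=\epsilon|I|/2$. Let $\chi$ be the indicator of $[-\Omega/2,\Omega/2]$, convolved $q$ times with the uniform probability density on $[-\delta/q,\delta/q]$. On $I$, $\chi$ equals one and its translates by nonzero multiples of $\Omega$ vanish. The Fourier series of the periodisation of $\chi(\omega)e^{i\omega s}$ therefore gives, for $\omega\in I$,

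$$e^{i\omega s}=\sum_{m\in\mathbb Z}\mathrm{sinc}\frac{\Omega(s-s_m)}2\;\mathrm{sinc}^q\frac{\delta(s-s_m)}q\;e^{i\omega s_m},$$

where $s_m=2\pi m/\Omega$ and $\mathrm{sinc}\,x=\sin x/x$.

Put $b=eq/\delta$. Let $\mathcal E_I$ be spanned by the $e^{i\omega s_m}$ with $s_m$ within $b+2\pi/\Omega$ of $[0,t]$. The omitted terms sum to at most

$$\frac2\pi\int_b^\infty\frac{ds}{s}\Big(\frac q{\delta s}\Big)^q=\frac{2e^{-q}}{\pi q}\le e^{-q}.$$

At most $\Omega(t+2b)/2\pi+3$ terms are kept, which gives Eq. (9) because $\epsilon\le1/4$.

**Step 2: locating the heat.** Divide the frequency axis into a lowest bin $[0,\epsilon T)$ and the bins $I_j=[w_j,w_{j+1})$, where $w_j=\epsilon T(1+\epsilon)^j$ and $j\ge0$. For each bin $I$, let $P_I$ project onto the span of the vectors

$$\mathbf 1_I(\hat\omega)\,p(\hat\omega)\,\hat\omega^{1/2}g_\mu,\qquad p\in\mathcal E_I,\quad \mu=1,\dots,M'.$$

Every bin has length at least $\epsilon^2T$. By Eq. (9), the rank $r_I$ of $P_I$ satisfies

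$$r_I\le\frac{M'|I|\,t_1}{2\pi},\qquad t_1=\frac{t^*}{(1+\epsilon)^7}.\tag{10}$$

Put $P=\sum_IP_I$ and $Y=\hat\omega^{1/2}P\hat\omega^{1/2}$. We show that the observable $a^\dagger Ya$ registers almost all the heat.

We use the interaction picture for the bath, which changes neither $Q$ nor $\Delta S$. We have $H_B-a^\dagger Ya=\sum_ku_k^\dagger u_k$, where $u=(1-P)\hat\omega^{1/2}a$. By Eq. (5), $u$ evolves into $u+v$, with

$$v=-i\sum_\mu\int_0^t\!ds\,f_\mu(s)L_\mu(s),\qquad f_\mu(s)=(1-P)e^{i\hat\omega s}\hat\omega^{1/2}g_\mu .$$

Here $L_\mu(s)$ is a Heisenberg operator. Step 1 gives $\|f_\mu(s)\|\le e^{-q}\|\hat\omega^{1/2}g_\mu\|$, so Eq. (8) implies $\langle v^\dagger v\rangle^{1/2}\le e^{-q}R$.

Each thermal mode has mean energy at most $T$. Thus $\langle(f^\dagger u)^\dagger(f^\dagger u)\rangle\le T\|f\|^2$ for every vector $f$, and Cauchy–Schwarz gives $|\langle u^\dagger v\rangle|\le\sqrt T\,e^{-q}R$. Therefore

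$$\big|Q-\Delta\langle a^\dagger Ya\rangle\big|\le2\sqrt T\,e^{-q}R+e^{-2q}R^2\le\zeta T.\tag{11}$$

**Step 3: the cost of heating these modes.** Put $\beta=1/T$, $\beta'=1/T'$ and $\theta=\beta-\beta'$. The relative entropy of the final bath state $\rho$ to the Gibbs state $\gamma$ is $D(\rho\|\gamma)=\beta Q-\Delta S$.

Define $F(x)=\mp\ln(1\mp e^{-x})$, with the upper signs for bosons. The thermal occupation is $n=-F'$. The function $F''$ equals $1/[4\sinh^2(x/2)]$ for bosons and $1/[4\cosh^2(x/2)]$ for fermions. In both cases it decreases for $x>0$ and is at most $1/x^2$.

If $\theta\ge0$ we keep all modes. If $\theta<0$ we trace out, in each bin $I_j$ but not in the lowest bin, the modes orthogonal to the range of $Y$. This cannot increase the relative entropy. On the retained modes, $\gamma$ reduces to a Gaussian state proportional to $e^{-a^\dagger Aa}$, where $n(A)$ is the compression of $n(\beta\hat\omega)$. The matrix $A$ is block diagonal in the bins. It equals $\beta\hat\omega$ in the lowest bin and is at least $\beta w_j$ in $I_j$.

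Put $A_\lambda=A-\lambda\theta Y$ for $0\le\lambda\le1$. Then

$$A_\lambda\ge(\beta-\lambda\theta)w_j\quad\text{in the bin }I_j.\tag{12}$$

For $\theta\ge0$ this follows from $A=\beta\hat\omega$ and $Y\le\hat\omega$. For $\theta<0$ it follows from $Y\ge w_j$ on the range of $Y$, which holds because $Y$ and $P\hat\omega P$ have the same nonzero eigenvalues. In the lowest bin, $A_\lambda=\hat\omega^{1/2}(\beta-\lambda\theta P)\hat\omega^{1/2}$, which is also positive.

The relative entropy to the Gaussian state proportional to $e^{-a^\dagger A_1a}$ is nonnegative. This gives

$$D(\rho\|\gamma)\ge\theta\,\Delta\langle a^\dagger Ya\rangle-\Lambda,\qquad\Lambda=\mathrm{tr}\big[F(A_1)-F(A)+\theta YF'(A)\big].\tag{13}$$

Let $x_k$ be the eigenvalues of $A_\lambda$. Taylor's formula, written in the eigenbasis of $A_\lambda$, reads

$$\Lambda=\theta^2\int_0^1d\lambda\,(1-\lambda)\sum_{k,l}|Y_{kl}|^2\,\frac{F'(x_k)-F'(x_l)}{x_k-x_l}.$$

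The sum splits over the bins, and each quotient is the average of $F''$ between $x_k$ and $x_l$.

In the lowest bin we bound the quotient by $1/(x_kx_l)$. The sum is then at most $\mathrm{tr}(A_\lambda^{-1}Y)^2=r_I/(\beta-\lambda\theta)^2$. The contribution of this bin to $\Lambda$ is at most

$$r_I\Big(\ln\frac\beta{\beta'}-\frac\theta\beta\Big)\le r_I\,\frac{\theta^2}{\beta\beta'}.\tag{14}$$

In $I_j$ we use Eq. (12) and $\mathrm{tr}\,Y^2\le r_{I_j}w_{j+1}^2$. The contribution is at most

$$r_{I_j}w_{j+1}^2\psi(w_j),\qquad\psi(\omega)=\theta^2\int_0^1d\lambda\,(1-\lambda)F''\big((\beta-\lambda\theta)\omega\big).\tag{15}$$

**Step 4: summing over the bins.** The function $\psi$ decreases. Comparing the $j$th term with the integral over $[w_j/(1+\epsilon),w_j]$ gives

$$\sum_j|I_j|\,w_{j+1}^2\psi(w_j)\le(1+\epsilon)^5\int_0^\infty\!d\omega\,\omega^2\psi(\omega)=(1+\epsilon)^5\,\kappa\,\frac{\theta^2}{\beta^2\beta'}.$$

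Here $\kappa=\frac12\int_0^\infty x^2F''(x)\,dx$ equals $\pi^2/6$ for bosons and $\pi^2/12$ for fermions. In both cases $M'\kappa=\pi^2M/6$ and $\kappa>1/2$. Equations (10), (14) and (15) now give

$$\Lambda\le\frac{M't_1}{2\pi}\big[\epsilon+(1+\epsilon)^5\kappa\big]\frac{\theta^2}{\beta^2\beta'}\le\frac{\pi Mt^*}{12}\,\frac{\theta^2}{\beta^2\beta'}.$$

By Eqs. (11) and (13), $\beta'Q\ge\Delta S-|\theta|\zeta T-\Lambda$. Multiplying by $T'$ and using $\theta TT'=T'-T$ gives Eq. (6). ∎

### Power at given efficiency

Let the hot bath release the heat $Q_h>0$ and the cold bath absorb $Q_c$. Let their contacts have $M_h$ and $M_c$ channels, and put $C_i=\pi M_it_i^*/12$. Unitarity and subadditivity of entropy give $\Delta S_h+\Delta S_c\ge-\Delta S_E$, where $\Delta S_E$ is the entropy change of the engine.

Apply Eq. (6) to the two baths with $T_h'=T_h-x$ and $T_c'=T_c+y$, where $0\le x<T_h$ and $y\ge0$. Eliminating the bath entropies, we obtain

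$$T_c'Q_h-T_h'Q_c\le T_c'(C_hx^2+\zeta x)+T_h'(C_cy^2+\zeta y)+T_h'T_c'\Delta S_E.\tag{16}$$

Suppose that the efficiency is at least $\eta$, so that $Q_c\le(1-\eta)Q_h$, where

$$\eta^*\le\eta<\eta^{\rm C},\qquad\eta^*=\frac{\eta^{\rm C}(C_h+C_c)}{2(C_h+C_c)-\eta^{\rm C}C_c}.$$

Choose $x$ and $y$ by

$$C_hx=C_cy,\qquad y+(1-\eta)x=2T_h\Delta\eta.\tag{17}$$

The condition $\eta\ge\eta^*$ ensures that $T_c\le T_c'\le T_h'\le T_h$. The left side of Eq. (16) is at least $T_h\Delta\eta\,Q_h$. For a cyclic engine $\Delta S_E=0$, and the right side equals $(C_hx+\zeta)(T_cx+T_hy)$. We find the finite-time bound

$$Q_h\le4T_h^2\,\frac{C_hC_c\,[C_h+(1-\eta^{\rm C})C_c]}{[C_h+(1-\eta)C_c]^2}\,\Delta\eta+2\zeta T_h.\tag{18}$$

By *steady operation* we mean that, for large baths and $t\to\infty$, the ratios $Q_i/t$ converge, while $\ln(1+R)$, $\Delta S_E$ and the energy stored in the engine and its couplings are $o(t)$. Dividing Eq. (16) by $t$ and using the same choice, with $M_i$ in place of $C_i$, we get

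$$\mathcal P\le\frac{\pi T_h^2}{3}\,\frac{M_hM_c\,[M_h+(1-\eta^{\rm C})M_c]}{[M_h+(1-\eta)M_c]^2}\,\eta\,\Delta\eta.\tag{19}$$

At $\eta=\eta^*$ the choice (17) has $T_h'=T_c'$. With these values, Eq. (16) gives for every engine

$$\mathcal P\le\frac{\pi}{12}\,\frac{M_hM_c}{M_h+M_c}\,(T_h-T_c)^2,\tag{20}$$

which is the value of Eq. (19) at $\eta^*$. Efficiencies below $\eta^*$ therefore bring no gain. Since the coefficient of $\Delta\eta$ in Eq. (19) increases with $\eta$, every engine satisfies

$$\dot\Pi\le\frac{\pi}{3}\,\eta^{\rm C}T_h^3\,\frac{M_hM_c}{M_hT_h+M_cT_c}.\tag{21}$$

For $M_h=M_c$ we recover Eqs. (2) and (3).

Only one bath needs to be free. An arbitrary bath that starts in a Gibbs state obeys the Clausius inequality, which is Eq. (6) at $T'=T$. The argument then goes through with the channel number of that bath sent to infinity, and Eq. (21) remains finite.

### Optimal engine design

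We now show that Eq. (19) can be approached for every $\eta\in[\eta^*,\eta^{\rm C})$. Take two baths of the same statistics. Let each channel be a flat band $\mathcal B$ of densely spaced levels, with a constant normalised vector $g$. For bosons $\mathcal B=[\omega_0,\omega_0+W]$, and for fermions $\mathcal B=[-W/2,W/2]$. With $\tau=2\pi/W$, the vectors $e^{i\hat\omega l\tau}g$, $l\in\mathbb Z$, are orthonormal. The field $B$ thus presents a fresh mode at each time $l\tau$.

The working substance has $K$ modes $d_l$ per channel, and a cycle lasts $K\tau$. At the $l$th step, a short pulse proportional to $d_l^\dagger B+B^\dagger d_l$ swaps $d_l$ with $B$. At the end of the cycle, a pulse on the engine alone permutes the discrete Fourier modes of the $d_l$, across all channels. Between pulses the engine Hamiltonian vanishes.

We take the limit of instantaneous pulses, in which $R$ remains $O(t)$. The engine has the same reduced state after every cycle, because the baths are initially stationary, and we start it in that state.

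In cycle $m$, the engine collects from each channel the wave packets

$$\varphi_{mj}=\frac1{\sqrt K}\sum_{l=0}^{K-1}e^{-i\varpi_jl\tau}e^{i\hat\omega(mK+l)\tau}g,\qquad\varpi_j=\min\mathcal B+\frac{jW}{K},$$

with $0\le j<K$. It deposits their contents, permuted, in the packets of cycle $m+1$.

For large $K$, each packet may be treated as a mode of frequency $\varpi_j$. Indeed, the spectral weight of $\varphi_{mj}$ is a Fejér kernel centred at $\varpi_j$. For $f(\omega)=\omega$ or $n(\omega/T_i)$, the root mean square over $j$ of $\|[f(\hat\omega)-f(\varpi_j)]\varphi_{mj}\|$ is therefore at most some $\delta_K\to0$.

After $r$ cycles, the energy gained by bath $i$ is $\mathrm{tr}[(U^\dagger\hat\omega_iU-\hat\omega_i)G]$. Here $U$ is the one-particle evolution in the interaction picture and $G$ is the initial one-particle density matrix. The first factor is bounded and has rank $O(rK)$. Replace $G$ by the matrix that has the used packets as eigenvectors, with eigenvalues $n(\varpi_j/T_i)$, and has the same compression as $G$ on their complement. The difference has Hilbert–Schmidt norm $O(\sqrt{rK}\,\delta_K)$, so the trace changes by $O(rK\delta_K)$. The first cycle contributes only $O(K)$. The energy current into bath $i$ is thus

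$$\frac1{K\tau}\sum_{\text{channels of }i}\ \sum_j\varpi_j\,(n_j^{\rm out}-n_j^{\rm in})+O(\delta_K+1/r),\tag{22}$$

where the $n^{\rm out}$ are the permuted thermal occupations.

It remains to choose the permutation. Take $T_h'$ and $T_c'$ from Eq. (17), so that $\sum_iM_iT_i'=\sum_iM_iT_i$. Label each incoming packet of bath $i$ by $\xi=\varpi_j/T_i$, and each outgoing packet by $\xi=\varpi_j/T_i'$. Match the two lists in increasing order.

Consider the window of $\xi$ in which $T_c\xi$ and $T_h\xi$ both lie in $\mathcal B$. There, both lists have

$$\frac KW\sum_iM_i(T_i\xi-\min\mathcal B)+O(1)$$

entries below $\xi$. Matched labels therefore agree up to $O(1/K)$, and the outgoing occupations tend to $n(\varpi_j/T_i')$.

Packets outside the window contribute little. At the lower edge of a bosonic band, each has bounded energy and they arrive at a rate $O(\omega_0)$. At the other band edges, the occupations are within $O(e^{-W/2T_h})$ of their ground-state values.

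Let $r\to\infty$, then $K\to\infty$, and finally $W\to\infty$ and $\omega_0\to0$. Equation (22) gives

$$\frac{Q_h}t\to\frac{\pi M_h}{12}(T_h^2-T_h'^2),\qquad\frac{Q_c}t\to\frac{\pi M_c}{12}(T_c'^2-T_c^2).$$

By Eq. (17), these currents have efficiency $\eta$ and give equality in Eq. (19). Letting $\eta\to\eta^{\rm C}$ shows that Eq. (21) is sharp as well.

The optimal engine rescales frequencies at fixed occupation, as the Otto engine of Ref. [1] does. Its thermalisation strokes are replaced by swaps, and it sends each bath a thermal stream at a shifted temperature.

### Baths at a phase transition

Equation (21) does not extend to arbitrary baths with $M$ read as the number of coupling operators. A counterexample is given by Kittel's zipper [13] at its melting point.

Let the states of bath $i$ be the binary strings $w$ of length $|w|\le\ell$, with energy $E_i|w|$, where $E_i=T_i\ln2$. In the Gibbs state, $|w|$ is uniformly distributed. Let $S_\sigma$ append the symbol $\sigma\in\{0,1\}$, and annihilate strings of length $\ell$.

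The working substance has a ground state $|{\rm g}\rangle$ and two states $|\sigma\rangle$ of adjustable energy $E$. We couple it to one bath at a time by

$$J\sum_\sigma|{\rm g}\rangle\langle\sigma|\otimes S_\sigma+\text{h.c.},$$

an operator of norm $J$. For $E=E_i$, this coupling exchanges $|{\rm g}\rangle|w\sigma\rangle$ and $|\sigma\rangle|w\rangle$ in a time $\pi/2J$.

An Otto cycle that starts in $|{\rm g}\rangle$ and alternates $E$ between $E_h$ and $E_c$ therefore moves one symbol from the hot string to the cold one. It draws the heat $E_h$ and releases $E_c$. The first $r$ cycles all succeed unless a string runs out of symbols or of room, which has probability at most $2r/(\ell+1)$. For $\ell\to\infty$,

$$\eta=\eta^{\rm C},\qquad\mathcal P=\frac{J\ln2}{\pi}(T_h-T_c).$$

## Discussion

The idea that a channel has a limited capacity for entropy is old; its thermodynamic form is due to Pendry [14]. It has been applied to energy conversion in ideal one-dimensional lines [15,16]. For such lines, with stationary incoming and outgoing streams, it leads one to expect the long-time form of Eq. (7). Corrections of the same form are known for baths of finite size [17,18], and Ref. [9] used locality to make a large bath effectively finite.

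What we add is a proof from the Hamiltonian for any free bath and any working substance, together with an engine that approaches the bound. The proof needs no scattering description. It holds at finite time and depends only logarithmically on the coupling, which makes it applicable to couplings that grow with $N$.

For equal contacts, Eq. (20) reads $\mathcal P\le\frac1{12}\pi^2Mk_B^2(T_h-T_c)^2/h$. Whitney's bound has $0.0321$ in place of $1/12$, and gives $\Delta\eta\propto\sqrt{\mathcal P}$ at low power [10]. It was known that classical interacting systems can exceed the scattering bound [19]. Our result shows how far interactions and driving can go between free leads: they gain a factor of about $2.6$ in maximum power, and make $\Delta\eta$ linear in $\mathcal P$. The efficiency $\eta^*$ has the form familiar from low-dissipation engines [20], although no slow driving is assumed here.

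Equation (4) is a Hamiltonian counterpart of inequalities known for stochastic dynamics [21]. If heat enters only through the surface, so that $M\sim N^{1-1/d}$, it strengthens to $z\ge1+\alpha/\nu$. Here $z$ is the exponent of the cycle time; other relaxation times may still speed up at a critical point.

The superlinear laws of Refs. [1–6] can hold over a wide range of $N$ when the coupling is weak, since such engines start far below Eq. (3). With a free bath at fixed temperature and $O(N)$ channels, they must eventually fail.

Equation (7) also applies to erasure. Resetting a bit raises the bath entropy by at least $\ln2$. For large $t$, the heat therefore exceeds Landauer's value by at least $[3(\ln2)^2/\pi-o(1)]\,\hbar/(Mt)$. A correction of this form was derived for a single fermionic level in Ref. [22]. We find that it is present for every memory coupled to a free bath.

Our results have three limitations. The constant $t^*$ has not been optimised, so Eq. (18) is close to sharp only for very long runs. Sharpness is shown for flat bands and ideal fast control, and a given spectral density may allow less. Finally, in the zipper example the contact follows the moving end of the string, and the baths sit at a first-order transition, a case also excluded in Ref. [9]. We have not determined whether a bound like Eq. (21) holds for a fixed local contact between two interacting baths in more than one dimension.
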